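\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\cost}{cost}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\rnd}[1]{\langle #1\rangle}
\newcommand{\rt}{\mathrm{root}}

\title{Succinct Dynamic Rank/Select:\\ A Nearly Optimal Time--Space Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a dynamic rank/select dictionary for $n$ keys from a universe of size $U=\poly(n)$ that runs in the optimal amortized expected time $O(\log n/\log\log n)$ and occupies
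\[
\log\binom Un+n\big/2^{\Omega(\log n/(\log\log n)^2)}
\]
bits. The smallest redundancy previously known at this speed was $n/2^{(\log n)^{1/3-o(1)}}$, due to Kuszmaul, Liang, and Zhou. For $U=n^{1+\Theta(1)}$, a known lower bound for membership rules out redundancy $n/2^{\omega(\log n/\log\log n)}$, so the exponent is now determined up to a factor of $\log\log n$. More generally, for a constant $\eps>0$, we achieve every redundancy between $n^{1-\eps}$ and $n$ in time within a factor $O(\log\log n)$ of the lower bound.

The main building block stores $\Theta(B)$ keys with $O(B^{0.9})$ redundant bits and has update time nearly linear in $\log B$, where the previous building block needed time cubic in $\log B$.
\end{abstract}

\section{Introduction}

A dynamic \defn{fully indexable dictionary (FID)} maintains a set $S\subseteq[U]$ of $n$ keys under insertions and deletions. It answers rank queries (how many keys are below $x$?) and select queries (which key is the $i$-th smallest?). On a word RAM with $w=\Theta(\log U)$, the optimal time per operation is $\Theta(1+\log n/\log w)$ \cite{FS89,PT14}. An FID that occupies $\log\binom Un+R$ bits has \defn{redundancy} $R$. How small can $R$ be if operations are to take optimal time?

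For polynomial universes, Pibiri and Venturini \cite{PV20} obtained $R=O(n)$. Li, Liang, Yu, and Zhou \cite{LLYZ23a} obtained $R=O(U/2^{\log^{0.199}U})$, which is small for dense sets. Kuszmaul, Liang, and Zhou \cite{KLZ26} were the first to go below $n$ bits for sparse sets, with
\[
R=O\Bigl(wn\big/2^{(\log n/\log w)^{1/3}}\Bigr)+\polylog U .
\]
They asked whether this bound is optimal. Later work of Domingues \cite{Dom26a,Dom26b} gives deterministic FIDs with worst-case time bounds, but with redundancy $\Omega(n)$.

\paragraph{The nested-memory bottleneck.}
The structure of \cite{KLZ26} cuts the set into blocks of $\Theta(B)$ keys and stores each block as a compressed tree. The memory of a subtree changes in size, so each node packs the memories of its two children into one. An update passes through $\log B$ nodes. At each of them it moves $\log B$ words, and each word must be traced through $\log B$ packings to find its physical address. The resulting cost of $\log^3B$ limits the block size, and this is the source of the exponent $1/3$.

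\paragraph{This paper: a nearly optimal tradeoff.}
We remove almost all of two of these three logarithmic factors.

\begin{theorem}\label{thm:main}
There is a constant $\eps>0$ such that the following holds for every parameter\footnote{We assume that $s(n)$ is nonnegative, nondecreasing, computable in $O(n)$ time, and satisfies $s(2n)=O(1+s(n))$.} $s=s(n)\le\eps\log n$. On a word RAM with $w=\Theta(\log U)$ there is a dynamic FID with these properties, where $n$ is its current size.
\begin{itemize}
\item Insertions and deletions take $O(\log n/\log w+s\log w+\log^3w)$ amortized expected time.
\item Rank and select queries take $O(\log n/\log w+s+\log^2w)$ expected time.
\item It occupies $\log\binom Un+O(n/2^s)+\polylog U$ bits. This includes all tables and scratch space, and it holds at all times and for every outcome of the random bits.
\end{itemize}
\end{theorem}

Taking $s=\log n/\log^2w$ gives the following.

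\begin{corollary}\label{cor:opt}
If $\log n\ge\log^4w$, there is a dynamic FID with optimal amortized expected time $O(\log n/\log w)$ and redundancy $O(n/2^{\log n/\log^2w})$. For $U=\poly(n)$ the redundancy is $n/2^{\Omega(\log n/(\log\log n)^2)}$.
\end{corollary}

The condition $\log n\ge\log^4w$ covers the whole range in which the bound of \cite{KLZ26} is $o(n)$.

To see how close this is to optimal, note that two rank queries answer a membership query. By \cite[Theorem 1.2]{LLYZ23b}, for $U=n^{1+\Theta(1)}$ and $w=\Theta(\log U)$, any dynamic membership structure with capacity $n$ and redundancy $R<n$ needs expected time $\Omega(\log(n/R))$ per operation. (D'Ambrosio \cite{DAm26} points out a gap in the written proof and gives a repaired proof for $U\ge n^8$.) For $n^{1-\eps}\le R<n$, the time complexity of a dynamic FID therefore lies between
\[
\Omega\Bigl(\frac{\log n}{\log\log n}+\log\frac nR\Bigr)
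\qquad\text{and}\qquad
O\Bigl(\frac{\log n}{\log\log n}+\log\frac nR\cdot\log\log n\Bigr).
\]
In particular, optimal time forces $R\ge n/2^{O(\log n/\log\log n)}$. Thus the exponent $1/3$ improves to $1-o(1)$ and can go no further. Our query time matches the left-hand expression. We do not close the remaining factor of $\log\log n$ for updates.

\paragraph{The main technical building block.}
Theorem~\ref{thm:main} follows from a structure for $\Theta(B)$ keys with redundancy $O(B^{0.9})$ and update time $O(\log B\log w+\log^3w)$ (Proposition~\ref{prop:block}). It rests on three ideas.

First, we use a fixed binary tree over the block's interval (Sections~\ref{sec:leaves} and~\ref{sec:tree}). The keys may be spread unevenly over this tree. However, uneven sets are rare and so have short encodings. The bits saved pay for explicit pointers wherever the memory layout is irregular (Section~\ref{sec:stores}).

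Second, the words that are touched most often live in arrays of fixed size at fixed addresses, so they need no nested translation. The unused cells of these arrays hold \emph{filler}, a small random sample of the block's own memory. Filler is slow to locate but is rarely requested.

Third, an array that runs out of room passes filler to other arrays along a network (Section~\ref{sec:bins}). Single words travel one tree level at a time. A page of $g$ words jumps $\Theta(\log g)$ levels at once, at the cost of $O(\log g)$ page moves and a brute-force computation that is amortized over the page. Only $O(\log\log B)$ page sizes are needed, and each size beyond the first two costs $O(\log B)$ per update.

\paragraph{What we take from earlier work.}
The reduction to blocks follows \cite{KLZ26}. Spills are due to P\v{a}tra\c{s}cu \cite{Pat08}, and their combination with resizable memories is due to \cite{LLYZ23a}. Lemma~\ref{lem:arr} is the random-permutation algorithm of \cite{BKPTW22}. Algorithms of this kind were used to pack several memories at once in \cite{LLYZ24}. Paying for an index with bits saved on atypical inputs is a familiar device (see, e.g., \cite{Dom26b}). Absorbing slack with unrelated data appears in static dictionaries \cite{HLYZZ25}.

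\section{Preliminaries and Formalization of the Building Block}\label{sec:prelim}

\paragraph{Preliminaries.}
Logarithms are binary, $[k]=\{0,\dots,k-1\}$, and $w$ exceeds any constant we need. The machine has multiplication, division, and random bits. The operation sequence is independent of these bits. Space is the length of the memory prefix in use.

A \defn{virtual memory (VM)} is an array of words that can grow and shrink at its end. An \defn{edit} of a VM is a new length together with a list of (address, value) pairs; unlisted words keep their values or are irrelevant. Updates first compute edits, reading only from the old state, and then apply them. A \defn{side table} is a chained hash table stored in a VM. It uses $O(1)$ words per entry, with $O(1)$ expected query time and $O(1)$ amortized expected update time.

\paragraph{Parameters.}
Let $c_1\ge2$ be an absolute constant, fixed after Lemma~\ref{lem:crowded}. Let $\lambda$ be the least power of $16$ that is at least $w^{1000c_1}$, and put
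\[
\Lambda=w^{c_1}\lambda,\qquad \theta=w^2,\qquad \phi=\lfloor\lambda/(100w)\rfloor .
\]
Start from $N_1=\lambda$ and $t_1=0$. For $j\ge1$, let $m_j$ be the largest power of two that is at most $(\log N_j)/200$, and put
\[
k_j=2^{m_j},\qquad g_j=N_j^{3/4},\qquad t_{j+1}=t_j+m_j,\qquad N_{j+1}=k_jN_j .
\]
We will freely use that
\[
N_j=\lambda2^{t_j},\qquad k_j\le N_j^{1/200},\qquad w^{c_1}\le N_j^{1/1000},\qquad m_{j+1}\in\{m_j,2m_j\},
\]
and that $g_j\le g_{j+1}\le k_jg_j$ are powers of two.

The block size is $B=N_I$ for some $I$. We require $w^{c_3}\le B\le U$ for a sufficiently large constant $c_3$, and we write $h=t_I$. Since $\log N_j$ grows geometrically, $I=O(\log w)$. Finally, let
\[
\cost_p(n,\ell)=n\log\tfrac1p+(\ell-n)\log\tfrac1{1-p}.
\]

\paragraph{The main technical building block.}
Sections~\ref{sec:leaves}--\ref{sec:ops} prove the following.

\begin{proposition}[Blocks]\label{prop:block}
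A set of $n\le8B$ keys, from an interval whose length $\ell_0\le2U$ is a multiple of $2^h$, can be maintained with these guarantees.
\begin{itemize}
\item It occupies three VMs with $O(B)$ words in total. If $n\ge B/2$, they have at most $\cost_p(n,\ell_0)+O(B^{0.9})$ bits in total, for every $0<p\le3/4$.
\item An empty block is created in $O(B)$ time. Updates take $O(\log B\log w+\log^3w)$ amortized expected time. Rank, select, and select among the non-keys take $O(\log B+\log^2w)$ expected time.
\item It needs $\poly(B)$ words of tables and scratch space. These are shared by all blocks, and the tables are built in $\poly(B)$ expected time.
\end{itemize}
\end{proposition}

\paragraph{Four standard tools.}
The first tool is chunked allocation, as in \cite[Lemma 6.1]{KLZ26}.

\begin{lemma}\label{lem:chunk}
For any $z\ge1$, a collection of $A$ VMs of total length $T$ can be kept in one VM of $T+O(Az)$ words, using $O(T/z+A)$ side-table entries. An access takes $O(1)$ expected time, and resizing by a word takes $O(1)$ amortized expected time.
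\end{lemma}
\begin{proof}
Allocate chunks of $z$ words, and let each VM hold at most two chunks that are not full. When a chunk is freed, move the last chunk into its place. The side table records the assignment of chunks in both directions.
\end{proof}

The second tool places the elements of a set in consecutive positions, without recording any history. Tabulate independent uniformly random orders $\prec_0,\prec_1,\dots,\prec_{B-1}$ of $[B]$. The \defn{arrangement} of $X\subseteq[B]$ fills positions $i=0,\dots,|X|-1$ in turn, each with the $\prec_i$-first element not yet placed. It can be computed in $O(|X|^2)$ time.

\begin{lemma}[\cite{BKPTW22}]\label{lem:arr}
For fixed sets $X$ and $X'$, the expected number of elements whose positions differ in the two arrangements is $O(|X\triangle X'|\log(1+|X\cup X'|))$.
\end{lemma}
\begin{proof}
It suffices to treat $X'=X\cup\{a\}$. Before step $i$, the unplaced elements of $X'$ are those of $X$ plus one extra element. The two runs choose differently only if the extra element is $\prec_i$-first, which has probability $1/(|X'|-i)$. Sum over $i$.
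\end{proof}

The third tool is the spillover representation \cite{Pat08}. Let $Q=B^{20}$. A \defn{code} with parameters $(K,F)$ represents each object of a family by a \defn{spill} in $[K]$ and a VM of $F$ words. We require that $K<2Q2^w$, and that $K\ge Q$ if $F>0$. The \defn{capacity} of the code is $Z=K2^{wF}$, so $F=(\log Z)/w\pm O(1)$. A string of $T$ bits is a code of capacity $2^T$, with its last $O(w)$ bits kept in the spill.

\begin{lemma}\label{lem:code}
Suppose that a family is divided into at most $B^{10}$ cases. In case $a$, an object is represented by $F_a$ words and a number $x\in[K_a]$, where $K_a\le2^{O(w)}$, and $K_a\ge Q$ if $F_a>0$. Let $Y=\sum_aK_a2^{wF_a}$. Then the family has a code $(K,F)$ with $F\ge\max_aF_a$ and capacity between $Y$ and $(1+B^{-10})Y$.

This code uses the same $F_a$ words, together with $F-F_a$ \defn{header} words of which only the first $O(1)$ carry information. With a table of size $\poly(B)$, it takes $O(1)$ time to read $a$ from the spill alone, and to convert between $(a,x)$ and the spill and header.
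\end{lemma}
\begin{proof}
Put $F=\max(0,\lfloor\log(Y/Q)/w\rfloor)$ and $Y'=Y/2^{wF}$. If $F_a>0$ then $Y\ge Q2^{wF_a}$, so $F\ge F_a$. Also $Y'<Q2^w$, and $Y'\ge Q$ if $F>0$.

Let $\mu$ be the largest power of two that is at most $\max(1,Y'/Q)$. Give case $a$ an interval $J_a$ of spill values, whose length is $K_a2^{w(F_a-F)}$ rounded up to a multiple of $\mu$. Let $K$ be the total length. If $Y'<Q$ then nothing is rounded. Otherwise $K\le Y'+B^{10}\mu\le(1+B^{-10})Y'$.

Write $x=x_1|J_a|+x_0$ with $x_0<|J_a|$. The spill is element $x_0$ of $J_a$. The header holds $x_1$, which is less than both $2^{w(F-F_a)}$ and $K_a$. The case is determined by the quotient of the spill by $\mu$, which takes $O(Q)$ values.
\end{proof}

The fourth tool is a \defn{plain tree}: an AVL tree with subtree sizes whose records fill an array. A deletion moves the last record into the hole. If it holds $\nu\le\nu_{\max}$ keys from $[\ell]$, it takes exactly $\nu(\lceil\log\ell\rceil+b)$ bits, where $b=O(\log\nu_{\max})$. All operations take $O(\log\nu_{\max})$ time.

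\section{The Leaves}\label{sec:leaves}

We first encode sets of $\poly(w)$ keys. For these, nested memories are affordable. Call a length \defn{round} if it has the form $a2^e$ with $a\le B^{10}$. Only $\poly(B)$ round lengths are $O(U)$, so we can keep tables for all of them. If $\ell$ is round, so are $\lfloor\ell/2\rfloor$ and $\lceil\ell/2\rceil$. Rounding a length up to a round one multiplies it by at most $1+2B^{-10}$.

\begin{lemma}\label{lem:leaf}
For each round $u$ and each $n\le\Lambda$, the $n$-subsets of $[u]$ have a code of capacity between $\binom un$ and $(1+B^{-5})\binom un$. Given $u$, $n$, and the spill, the operations cost the following.
\begin{itemize}
\item A query takes $O(\log B+\log^2w)$ time and reads $O(\log B/\log w+\log w)$ words of the VM.
\item An update takes $O(\log B+\log^3w)$ expected time, and reads and edits $O(\log B/\log w+\log^2w)$ words in expectation.
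\end{itemize}
\end{lemma}
\begin{proof}
Let $b=O(\log\Lambda)$ be the overhead per key of a plain tree with $\nu_{\max}=\Lambda$, and put $W=2\Lambda2^b$. Let $d=O(\log w)$ be the least integer with $2^d\ge2\Lambda Ww^{20}$; then $2^d\le B$. Halve $[u]$ recursively $d$ times, and call the resulting intervals \emph{cells}. A cell with $\nu$ keys is \emph{big} if $\nu>\nu^*=\lceil\log B/\log w\rceil$.

\emph{Cells.} A big cell of length $\ell$ is a plain tree. Its capacity is at most $(2\ell)^\nu2^{b\nu}\le\binom\ell\nu W^\nu$.

For any other cell, write $\ell=a2^e$ with $e\ge0$ minimal subject to $a\le B^{10}$. Split each key into a high part in $[a]$ and a low part in $[2^e]$. We encode sequences of $\nu$ keys with arbitrary low parts and increasing high parts, where the increase is strict if $e=0$ and weak otherwise. Apply Lemma~\ref{lem:code} $\nu$ times. The case is the last high part, and $x$ consists of the last low part and the spill of the remaining sequence. The VM is the concatenation of the headers, so the cell is encoded and decoded in $O(1+\nu)$ time. If $e=0$ there are $\binom\ell\nu$ sequences. Otherwise $a>B^{10}/2$, and there are $\binom{a+\nu-1}{\nu}2^{e\nu}\le(1+O(\nu^2/a))\binom\ell\nu$ sequences.

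\emph{Inner nodes.} At each inner node of the halving, apply Lemma~\ref{lem:code}. The case is the number of keys in the left half, and $x$ is the pair of the children's spills. The node's VM is the arrangement of its header words and the words of its children's VMs. This arrangement depends only on three lengths, each $O(\Lambda)$. We tabulate it, along with the moves caused by changing one length by one.

\emph{Capacity.} Up to a factor $1+O(B^{-8})$, the capacity is at most $\binom un\E[W^{|T_0|}]$, where $T_0$ is the set of keys in big cells of a uniformly random $n$-subset. Bound $W^{|T_0|}$ by the sum of $W^{|T|}$ over all subsets $T$ of the keys that meet every cell in $0$ or more than $\nu^*$ points. A fixed $T$ consists of keys with probability at most $(n/u)^{|T|}$. A cell of length $\ell\ge2$ has $\ell\le2u/2^d$, so $\ell Wn/u\le w^{-20}$. Hence
\[
\E[W^{|T_0|}]\le\prod_{\text{cells with }\ell\ge2}\Bigl(1+\sum_{\nu>\nu^*}(\ell Wn/u)^\nu\Bigr)\le(1+B^{-20})^{B}.
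\]
This gives the upper bound on the capacity. The lower bound holds because every set has a representation.

\emph{Time.} Adding a key changes the capacity of a cell by a factor $2^{O(w)}$. This includes the step at which the cell becomes big, since $W^{\nu^*+1}=2^{O(w)}$. The splits of $\nu+1$ keys at an inner node map at most two-to-one to splits of $\nu$ keys by removing a key, and likewise in the other direction. So the factor grows by at most $4$ per level, and every VM length on the path changes by $O(1)$.

An update edits $O(\nu^*+\log w)$ words of one cell, rebuilding it unless it is big both before and after. At each of the $d$ ancestors, we translate the child's edit through the new arrangement. We then add $O(1)$ header words and the unlisted words that the arrangement moves, which number $O(\log w)$ in expectation by Lemma~\ref{lem:arr}. A query reads $O(d)$ header words and $O(\nu^*+\log w)$ words of one cell. In both cases, each word is translated in $O(d)$ time.
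\end{proof}

\section{The Count Tree}\label{sec:tree}

Round $\ell_0/2^h$ up to a round length $u$, and extend the block's interval at its right end to length $2^hu$. Build a complete binary tree of height $h$ over the interval. Each \defn{leaf} of this tree is an interval of length $u$, and a node $v$ covers an interval of length $\ell_v$. The block has one side table, which holds all the pointers and exceptional values introduced below.

\paragraph{Crowded leaves.}
A leaf becomes \defn{crowded} when it reaches $\Lambda$ keys, and stops being crowded when it drops to $\Lambda/2$. Keys in crowded leaves are stored separately. Each change of status moves $O(\Lambda)$ keys, which amortizes to $O(1)$ extra updates per update.

\begin{lemma}\label{lem:crowded}
The crowded leaves can be stored in one VM and the side table, using at most $\log(u/\Lambda)+c_2\log w$ bits per key, where the constant $c_2$ does not depend on $c_1$. Queries take $O(\log B)$ expected time, and updates take $O(\log B)$ amortized expected time. The number of crowded keys below any node is available in $O(1)$ expected time.
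\end{lemma}
\begin{proof}
Consider a crowded leaf with $\nu$ keys. Partition it into intervals, the $i$-th having length $u_i$ and $\nu_i\in[w^2,8w^2]$ keys, which are split and merged as in a B-tree. Store each as a plain tree, with keys taken relative to the interval. By concavity,
\[
\sum_i\nu_i\log u_i\le\sum_i\nu_i\log(u_i/\nu_i)+\nu\log(8w^2)\le\nu\log(u/\nu)+O(\nu\log w).
\]
Pool the plain trees by Lemma~\ref{lem:chunk} with $z=w$. In the side table, keep a balanced tree over the intervals, and the nonzero counts of crowded keys at the leaf and its ancestors. These add $O(w)$ words per interval, which is $O(1)$ bits per key.
\end{proof}

We fix $c_1=c_2+1$. From now on crowded leaves are treated as empty. We write $n_v$ for the number of remaining keys below $v$, so that $n_v\le\Lambda$ at every leaf.

\paragraph{Codes.}
Leaves use the codes of Lemma~\ref{lem:leaf}. For the counts above $\Lambda$, which never occur, we define the leaf's parameters $(K,F)$ to be any pair obeying the same bounds on the capacity. At an internal node $v$ with children $v_0,v_1$ we apply Lemma~\ref{lem:code}. The case is $n_{v_0}$, and $x$ is the pair of the children's spills. By Vandermonde's identity and induction, the capacity at every node $v$ is between $\binom{\ell_v}{n_v}$ and $2\binom{\ell_v}{n_v}$. Its number of words is therefore
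\begin{equation}\label{eq:F}
F_v=\frac1w\log\binom{\ell_v}{n_v}\pm O(1).
\end{equation}
An internal node has $o_v=F_v-F_{v_0}-F_{v_1}\ge0$ header words, and
\begin{equation}\label{eq:o}
o_v=\frac1w\log\frac1{p_v}\pm O(1),\qquad\text{where}\quad
p_v=\binom{\ell_v/2}{n_{v_0}}\binom{\ell_v/2}{n_{v_1}}\Big/\binom{\ell_v}{n_v}
\end{equation}
is the probability that a uniformly random $n_v$-set splits as the keys do.

The root's count and spill are stored explicitly. It remains to find room for the headers and the leaves' VMs.

\paragraph{Loads.}
An unlikely split has a long header, almost all of which carries no information. We reclaim most of it. Each internal node has a \defn{rebate} $r_v$, a multiple of $\theta$ that is initially $0$, and it keeps only the first $o_v-r_v$ header words. We add $\theta$ to $r_v$ when $o_v-r_v>3\theta$. We subtract $\theta$ when $r_v>0$ and $o_v-r_v<\theta$. Thus the informative words are always kept, and
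\begin{equation}\label{eq:rebate}
0\le o_v-r_v\le3\theta,\qquad\log(1/p_v)\le w(r_v+4\theta).
\end{equation}
In the other direction, a leaf with $F_v<\phi$ is called \defn{light}, and its VM is padded to $\phi$ words. The \defn{load} of a node is
\[
L_v=\max(F_v,\phi)\ \text{ at a leaf},\qquad L_v=L_{v_0}+L_{v_1}+o_v-r_v\ \text{ at an internal node}.
\]
We record $L_v$ in the side table whenever it differs from $F_v$. So the load of a node with known count, and the rebate of a node with known split, are available in $O(1)$ expected time.

Let $E_v$ be the sum of the rebates in the subtree of $v$, plus $\phi$ for each light leaf in that subtree. Then $|L_v-F_v|\le E_v$.

\begin{lemma}\label{lem:delta}
An update changes loads only on its root-to-leaf path. The quantity $\delta=1+\max_v|\Delta L_v|$ is $O(1)$ amortized, and it does not depend on the random bits.
\end{lemma}
\begin{proof}
By \eqref{eq:F}, each $F_v$ changes by $O(1)$, and so does the padding of the leaf. It remains to bound the total change in rebates.

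An insertion below $v$ increases $\log\binom{\ell_v}{n_v}$ by $\psi_v=\log(\ell_v-n_v)-\log(n_v+1)$. So it changes $\log(1/p_v)$ by $\psi_v-\psi_c$, where $c$ is the child on the path. Both $\ell_v-n_v$ and $n_v+1$ are monotone along the path and lie between $1$ and $O(U)$. Hence $\sum_v|\psi_v-\psi_c|=O(w)$. Deletions are symmetric.

After a rebate changes, $o_v-r_v=2\theta\pm O(1)$. By \eqref{eq:o}, $\log(1/p_v)$ must move by $\Omega(w\theta)$ before each change of $r_v$, including the first. So the rebates change by $O(1)$ in total per update, amortized.
\end{proof}

\section{A Coarse Layout: Stores}\label{sec:stores}

In this section we pack almost all of the leaves' words into one array, using only $I$ levels of nesting. What is left over goes into small arrays of fixed size.

Choose $\rho$ uniformly from $[B]$. For a power of two $g\le B$, let $\rnd x_g=g\lfloor(x+(\rho\bmod g))/g\rfloor$. For integers $x$ and $x'$,
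\begin{equation}\label{eq:round}
|\rnd x_g-x|<g,\qquad\E\,|\rnd x_g-\rnd{x'}_g|=|x-x'|.
\end{equation}
Write $G_j(v)=\rnd{L_v}_{g_j}$.

The nodes of height $t_j$ form \defn{level} $j$. So the leaves are level $1$ and the root is level $I$. A node of level $j+1$ is the \defn{host} of its $k_j$ descendants at level $j$, which are its \defn{clients}.

\paragraph{Plans.}
Put $\kappa_1=D_1=4g_1$, and
\[
\kappa_{j+1}=8k_jg_j,\qquad D_{j+1}=k_jD_j+\kappa_{j+1}.
\]
Both $\kappa_j$ and $D_j$ are multiples of $g_j$. For a level-$j$ node $v$ with host $z$, define the integers
\[
y(v)=\frac{G_j(v)-D_j}{g_j},\qquad\bar y(z)=\frac{\rnd{L_z}_{k_jg_j}}{k_jg_j}-\frac{D_j}{g_j}.
\]
The \defn{plan} $P(v)$ is the integer in $[y(v)-2,y(v)+2]$ closest to $\bar y(z)$. Thus clients of nearly equal load all receive the same plan. At the root we put $P=y$. In all cases,
\begin{equation}\label{eq:plan}
|g_jP(v)-(L_v-D_j)|<3g_j .
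\end{equation}

\paragraph{Stores and tails.}
Each level-$j$ node $v$ has a VM $X_v$, its \defn{store}. The store of a leaf is its VM, padded to $L_v$ words. The first $g_jP(v)$ words of $X_v$, cut into \defn{pages} of $g_j$ words, are kept in the host's store. The host's store contains nothing else. For the root, these words form the \defn{main array}.

The rest of $X_v$ is its \defn{tail}. It is kept in a \defn{tail array} of $2\kappa_j$ cells, with address $x$ in cell $x\bmod2\kappa_j$.

\begin{lemma}\label{lem:tail}
At every level-$j$ node, $g_jP(v)\ge2^{t_j}\phi/2$, and the tail length $|X_v|-g_jP(v)$ lies strictly between $0$ and $2\kappa_j$.
\end{lemma}
\begin{proof}
Since $g_i/2^{t_i}=\lambda N_i^{-1/4}$, we have $D_j/2^{t_j}=\sum_{i\le j}\kappa_i/2^{t_i}=O(\lambda^{3/4})=o(\phi)$. The first claim follows from \eqref{eq:plan} and $L_v\ge2^{t_j}\phi$.

At a leaf, the tail length is within $3g_1$ of $\kappa_1$. At a level-$(j+1)$ node, $L_v$ exceeds the total load of the clients by between $0$ and $3\theta k_j\le k_jg_j$. So $|X_v|$ is within $4k_jg_j$ of $L_v-k_jD_j$. By \eqref{eq:plan}, the tail length is within $4k_jg_j+3g_{j+1}<\kappa_{j+1}$ of $\kappa_{j+1}$.
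\end{proof}

\paragraph{Placing pages.}
In a host's store, page $i$ of client number $c\in[k_j]$ has \defn{home} position $ik_j+c$. Every page whose home lies inside the store sits there. The other pages are \defn{displaced}. They fill the vacant positions, and their positions are recorded in the side table.

To add a page, extend the store by one position. If the page with that home is present, move it there. If the new page is still unplaced and its home lies inside the store, put it there, and move any previous occupant to the vacant position. If its home lies outside, put it in the vacant position. To remove a page, move the last page of the store into the hole.

Either operation moves $O(1)$ pages. The store of a level-$(j+1)$ node has $O(\Lambda2^{t_{j+1}}/g_j)\le N_j^{0.3}$ pages, so we can find occupants by scanning all pages in $O(g_j)$ time.

\begin{lemma}\label{lem:displaced}
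The total number of displaced pages is $o(E_\rt)$.
\end{lemma}
\begin{proof}
We show that a level-$(j+1)$ node $v$ with $E_v<N_j^{1/3}$ has no displaced page. It then follows that every such node has at most $N_j^{-1/30}E_v$ displaced pages. Summing over the nodes of each level, and then over $j$, proves the lemma.

Fix a client $c$. By \eqref{eq:rebate}, the product of $p_x$ over the path from $v$ to the parent of $c$ is at least $2^{-2wN_j^{1/3}}$. This product is at most the probability that a uniformly random $n_v$-subset of the interval of $v$ has $n_c$ keys in $c$. By Hoeffding's bound for sampling without replacement \cite{Hoe63}, that probability is at most $\exp(-2(n_c-n_v/k_j)^2/n_v)$. Since $n_v\le w^{c_1}k_jN_j$, we get $|n_c-n_v/k_j|\le N_j^{0.7}$.

By \eqref{eq:F}, the values $F_c$ of any two clients now differ by $O(N_j^{0.7})$. The same holds for their loads, because $E_c\le E_v$. Hence $|L_c-L_v/k_j|\le g_j$, and \eqref{eq:round} gives $|y(c)-\bar y(v)|<3$. So every client has plan $\bar y(v)$, and every home lies inside the store.
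\end{proof}

\section{Filling the Gaps: Bins}\label{sec:bins}

We must still store the headers, and we cannot afford to waste the unused cells of the tail arrays. We solve both problems with a network of fixed-size \defn{bins} that exchange \defn{filler} words. At the end of the section we identify the filler with part of the main array.

Put $g_0=m_0=1$, $k_0=2$, and $G_0(v)=L_v$. For $0\le j<I$, every node whose height has the form $t_{j+1}+im_j$ with $i\ge0$ has a \defn{$j$-bin}. Because $m_j$ divides $m_{j+1}$, a node with a $(j+1)$-bin also has a $j$-bin. The root has all $I$ bins.

\paragraph{Edges.}
Two edges leave the $j$-bin of $v$. Each carries an integer \defn{flow}, which may be negative.
\begin{itemize}
\item The \defn{remainder edge} goes to the $j$-bin of the ancestor whose height is larger by $m_j$. Its flow is
\[
G_j(v)-G_{j+1}(v).
\]
\item The \defn{carry edge} goes to the lowest $(j+1)$-bin at or above $v$. Its flow is
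\[
\begin{cases}
G_{j+1}(v)-D_{j+1}-g_{j+1}P(v)&\text{if $v$ has height $t_{j+1}$},\\
G_{j+1}(v)-\sum_cG_{j+1}(c)&\text{otherwise},
\end{cases}
\]
where $c$ ranges over the $k_j$ descendants of $v$ whose height is smaller by $m_j$.
\end{itemize}
At the root, $I+1$ edges have no destination. Each of these ends in a \defn{sink} of its own.

By \eqref{eq:rebate}, \eqref{eq:round}, and the definition of plans, both flows have absolute value at most $H_j=4k_jg_{j+1}$. The remainder flow is a multiple of $g_j$, and the carry flow is a multiple of $g_{j+1}$.

\paragraph{Contents.}
An edge leaving a $j$-bin has bound $H=H_j$ and owns $2H$ filler words. When its flow is $f$, the first $H+f$ of them are held at its destination and the other $H-f$ at its source. A sink is an array of $2H$ cells.

The tail array of a level-$(j+1)$ node $v$ owns $2\kappa_{j+1}$ filler words, one for each cell. A filler word sits in its cell unless the tail occupies that cell. In that case it is held in the $j$-bin of $v$.

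Finally, the $0$-bin of an internal node $v$ holds its $o_v-r_v$ header words.

\begin{lemma}\label{lem:balance}
The number of words held by a bin never changes. It equals the sum of the bounds of the incident edges, plus $\kappa_{j+1}$ if it is the $j$-bin of a level-$(j+1)$ node.
\end{lemma}
\begin{proof}
Consider the $j$-bin of $v$. Call its \emph{intake} the sum of its incoming flows, plus the header length if it holds a header, plus the tail length minus $\kappa_{j+1}$ if $v$ has level $j+1$. We must show that the intake equals the sum of the two outgoing flows. Let $c$ range over the descendants whose height is smaller by $m_j$.

Suppose first that $v$ is higher than $t_{j+1}$. The incoming remainder edges contribute $\sum_c(G_j(c)-G_{j+1}(c))$. If $j\ge1$, the incoming carry edges come from the $(j-1)$-bins strictly above the nodes $c$, and their flows telescope to $G_j(v)-\sum_cG_j(c)$. If $j=0$, the header contributes this same amount. The intake is $G_j(v)-\sum_cG_{j+1}(c)$, as required.

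Suppose next that $v$ has height $t_{j+1}$ and $j\ge1$. No remainder edge comes in. The carry edges from strictly above the clients telescope as before, and each client $c$ contributes $G_j(c)-D_j-g_jP(c)$. Together these give $G_j(v)-k_jD_j-|X_v|$. The tail contributes $|X_v|-g_{j+1}P(v)-\kappa_{j+1}$. The intake is $G_j(v)-D_{j+1}-g_{j+1}P(v)$, as required.

In the remaining case, $j=0$ and $v$ is a leaf. The intake is $L_v-g_1P(v)-D_1$, again as required.
\end{proof}

\paragraph{Inside a bin.}
Each bin is an array of exactly the size given by Lemma~\ref{lem:balance}. The contents of a $j$-bin consist of whole pages of $g_j$ words. We number the pages that could ever be in the bin, and store those that are present according to their arrangement. No pointers are kept.

For $j\ge1$, the bin has $O(k_j)$ incident edges, and $O(k_j^3)$ pages could be present. Its contents are determined by the loads of $v$, of its descendants down to depth $m_j$, and possibly of its host. Given these loads, we compute the arrangement from scratch in $O(k_j^6)$ time.

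A $0$-bin has $O(g_1)$ words. Its contents are described by $O(1)$ integers of size $\poly(w)$, namely the flows and either the header length or the tail's endpoints modulo $2\kappa_1$. We tabulate its arrangement, along with the moves caused by a unit change in one of these integers.

\paragraph{The physical layout.}
Let $M=\lfloor2^h\phi/2\rfloor$. By Lemma~\ref{lem:tail}, the main array always has at least $M$ words. For $j\ge1$ there are $O(2^{h-t_{j+1}})$ $j$-bins, so the number of filler words that could ever be in a $j$-bin is
\begin{equation}\label{eq:filler}
O(2^{h-t_{j+1}}k_j^3g_j)=O(wk_j^2N_j^{-1/4})\cdot M .
\end{equation}
For $j=0$ the number is $O(2^hg_1)$, which obeys the bound for $j=1$. In particular, the total number $\Phi$ of filler words is less than $M$. Number them $0,\dots,\Phi-1$.

Tabulate a uniformly random permutation $\pi$ of $[M]$, and put $\pi(x)=x$ for $x\ge M$. The block's \defn{main VM} starts with the root's count and spill. Next come the bins, tail arrays, and sinks, all at fixed addresses. The last part holds the main array, as follows. If $\pi(x)<\Phi$, then word $x$ of the main array \emph{is} filler word $\pi(x)$. Otherwise it is stored in cell $\pi(x)-\Phi$ of the last part.

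\begin{lemma}\label{lem:length}
The main VM has at most $L_\rt+O(B^{0.8})$ words.
\end{lemma}
\begin{proof}
An edge between two bins adds $H$ cells to each of them and takes $2H$ words out of the main array, so its net cost is $0$. An edge into a sink has net cost $H$. A tail array at level $j$ has net cost $\kappa_j$, and these costs sum to $D_I$. The main array has $G_I(\rt)-D_I$ words. The total is therefore $G_I(\rt)+O(IH_{I-1})$.
\end{proof}

\begin{lemma}\label{lem:access}
\textup{(a)} Given the count and spill of a node, those of its children can be found in $O(1)$ expected time.
\textup{(b)} A word of the main array whose address is independent of $\pi$ can be located in $O(1)$ expected time.
\end{lemma}
\begin{proof}
(a) The spill gives the children's counts. From these we get the three loads, which determine the contents of the node's $0$-bin. We read the informative header words at their tabulated positions and apply Lemma~\ref{lem:code}.

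(b) A word that is not filler is found at once. Otherwise, a table gives the edge or tail array that owns it. Let $j\ge1$ be the least index such that the word can lie only in bins of index at most $j$. Using (a), walk down to these at most two bins, decode the nodes that determine their contents, and compute their arrangements. This takes $O(h+k_j^6)$ expected time. It reads only headers and the side table, so it involves no further access to the main array. By \eqref{eq:filler}, the expected extra cost is
\[
\sum_jO(wk_j^2N_j^{-1/4})\cdot O(w+k_j^6)=O\Bigl(\sum_jN_j^{-1/5}\Bigr)=O(1).\qedhere
\]
\end{proof}

\section{Queries, Updates, and Space}\label{sec:ops}

The addresses that an operation uses in the stores do not depend on $\pi$. The sets arranged in the bins do not depend on the orders $\prec_i$. So Lemmas~\ref{lem:access} and~\ref{lem:arr} apply throughout this section.

\subsection{Queries}

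We walk from the root to a leaf in $O(h)$ expected time by Lemma~\ref{lem:access}(a), adding the numbers of crowded keys to the counts. Rank is guided by the position of the query. Select is guided by the numbers of keys, or of non-keys. If the leaf is crowded, Lemma~\ref{lem:crowded} finishes the query. Otherwise we use Lemma~\ref{lem:leaf}.

The walk reveals the plans of all level nodes on the path. A word in the store of such a node is either in its tail array or in a page of its host's store. That page is at home unless the side table says otherwise. So any word of these stores is located in $O(I)=O(\log w)$ expected time. The total query time is $O(\log B+\log^2w)$.

\subsection{Insertions and Deletions}

An update to a leaf that is not crowded has four steps. The first three only read the old state and write to scratch space.
\begin{enumerate}
\item Walk down to the leaf and compute the edit of its VM. Walk back up, computing the new counts, spills, headers, rebates, and loads.
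\item For $j=1,\dots,I$, turn the edit of the level-$j$ store on the path into edits of its tail array and of its host's store. Include the pages that enter or leave the host's store because some client's plan changes, and the pages that move as a result. At the root, this yields an edit of the main array.
\item For each affected bin, compare the old and new arrangements and read the pages that move. These include filler that moves to or from other bins, tail arrays, and sinks.
\item Write the moved pages, the new headers, the edits of the tail arrays, the side table, and the root's count and spill. Then resize the main VM and apply the edit of the main array, locating its words in the new state.
\end{enumerate}
Lemmas~\ref{lem:tail} and~\ref{lem:balance} guarantee that everything fits.

\begin{lemma}\label{lem:update}
The update takes $O(\delta h\log w+\log B+\log^3w)$ time, in the expected amortized sense, where $\delta$ is as in Lemma~\ref{lem:delta}.
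\end{lemma}
\begin{proof}
By \eqref{eq:round}, $\E|\Delta G_j(v)|\le\delta$ for nodes on the path, and $G_j$ is unchanged elsewhere. A client $c$ of $z$ has $|\Delta P(c)|\le|\Delta y(c)|+|\Delta\bar y(z)|$. At level $j$, only one value $y$ and one value $\bar y$ can change. The latter changes by at most $\delta/(k_jg_j)$ in expectation and affects $k_j$ clients. Therefore
\begin{equation}\label{eq:dP}
\E\sum_{c\text{ at level }j}g_j|\Delta P(c)|\le2\delta .
\end{equation}

\emph{Stores.} The leaf's edit involves $O(\log B/\log w+\log^2w)$ words in expectation. Each unit change of a level-$j$ plan moves $O(g_j)$ words, and costs $O(g_j)$ time for scanning pages and decoding clients. By \eqref{eq:dP}, all levels together add $O(\delta I)$ words in expectation. Each word is read, translated, and written in $O(I)$ expected time. The total is $O(\log B+\log^3w+\delta I^2)$.

\emph{Bins.} Every flow, header length, and tail endpoint is a signed sum of constants and of terms $G_i(v)$ and $g_iP(v)$. We find the terms that change on the path in $O(hI)$ time, and with them the affected bins.

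Fix $j\ge1$. The contents of the $j$-bins involve the terms $G_j(v)$ and $G_{j+1}(v)$ only at nodes that have $(j-1)$-bins. There are $O(h/m_{j-1})$ such nodes on the path. They also involve the plans at levels $j$ and $j+1$. Each term occurs $O(1)$ times, and all terms are multiples of $g_j$. So by \eqref{eq:dP}, their total absolute change is $O(\delta h/m_{j-1})$ in expectation.

A change of $g_j$ adds or removes one page. By Lemma~\ref{lem:arr}, this moves $O(m_j)$ pages in expectation. It also pays for recomputing the arrangement, since $k_j^6\le g_j$. Hence the $j$-bins cost $O(\delta hm_j/m_{j-1})$ in total.

In the same way, the terms for the $0$-bins change by $O(\delta h)$ in expectation. Using the tables, each unit costs $O(\log w)$ expected time. Since $m_1=O(\log w)$ and $m_j\le2m_{j-1}$ for $j\ge2$, all bins together cost
\[
O\bigl(\delta h(\log w+m_1+I)\bigr)=O(\delta h\log w).\qedhere
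\]
\end{proof}

\subsection{Putting the Pieces Together}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
The three VMs are the main VM, the side table, and the pool of Lemma~\ref{lem:crowded}. The update time follows from Lemmas~\ref{lem:crowded}, \ref{lem:delta}, and~\ref{lem:update}. An empty block has no headers and no displaced pages, so creating it only requires recording $O(2^h)$ loads. Every table is indexed by $O(1)$ quantities that take $\poly(B)$ values, and each entry can be computed in $\poly(B)$ time. It remains to bound the space.

\emph{The tree.} Let $r$ be the sum of all rebates and $q$ the number of light leaves, so that $E_\rt=r+q\phi$ and $L_\rt\le F_\rt-r+q\phi$. The side table records at most $(h+1)(r/\theta+q)=o(E_\rt)$ loads, and $o(E_\rt)$ displaced pages. By Lemma~\ref{lem:length}, everything except the crowded leaves takes at most
\begin{equation}\label{eq:words}
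F_\rt-r/2+2q\phi+O(B^{0.8})
\end{equation}
words. This is always $O(B)$, as is the space for the crowded leaves.

Now let $n\ge B/2$. We may take $p=\min(3/4,n/\ell_0)$, since this minimizes $\cost_p(n,\ell_0)$ over $(0,3/4]$. Then $pu\ge3\lambda/8$, and so $u\min(p,1-p)\ge\lambda/8$.

Consider a random set that contains each point of the extended interval independently with probability $p$. It has size $n_\rt$ with probability
\[
p_0=\binom{\ell_\rt}{n_\rt}2^{-\cost_p(n_\rt,\ell_\rt)}.
\]
A light leaf $v$ has $\log\binom u{n_v}\le\lambda/50$. So the random set has $n_v$ points in $v$ with probability at most
\[
2^{\lambda/50}\max(p,1-p)^u\le2^{\lambda/50}e^{-\lambda/8}\le2^{-\lambda/8}.
\]
Let $A$ be the set of proper ancestors of light leaves, so $|A|\le qh$. The product $p_0\prod_{x\in A}p_x$ is the probability that the random set has the actual counts at the root and at the children of all nodes in $A$. This event fixes the counts of all light leaves, so by independence its probability is at most $2^{-q\lambda/8}$. Using \eqref{eq:rebate},
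\[
\log(1/p_0)+wr\ge q\lambda/8-4qhw\theta\ge q\lambda/10 .
\]
We also have $wF_\rt\le\cost_p(n_\rt,\ell_\rt)-\log(1/p_0)+1$ and $2qw\phi\le q\lambda/50$. Substituting into \eqref{eq:words}, the tree takes at most $\cost_p(n_\rt,\ell_\rt)+O(B^{0.9})$ bits.

\emph{The crowded leaves.} Since $p\le16\lambda/u$ and $1-p\ge1/4$, each of the $n-n_\rt$ crowded keys raises $\cost_p$ by
\[
\log\frac{1-p}p\ge\log(u/\lambda)-6 .
\]
By Lemma~\ref{lem:crowded} and the choice of $c_1$, each such key takes only $\log(u/\lambda)-\log w$ bits. So the whole block takes at most $\cost_p(n,\ell_\rt)+O(B^{0.9})$ bits.

Finally, extending the interval from $\ell_0$ to $\ell_\rt$ adds $(\ell_\rt-\ell_0)\log\frac1{1-p}\le2B^{-10}\ell_0\cdot3p\le1$ to the cost.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We use two known structures, both with linear space and $O(1+\log n/\log w)$ time per operation. The dynamic fusion tree \cite{PT14} supports updates, rank, and select on $n$ integers. The structure of \cite[Theorem 2]{BCG15} maintains $n$ nonnegative $w$-bit entries under prefix sums, search, $\pm1$ updates, dividing an entry in two, and merging adjacent entries.

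\paragraph{Epochs.}
An epoch that starts with $n_0$ keys lasts for $\max(1,\lfloor n_0/4\rfloor)$ updates. If $n_0\le w^{c_4}$ for a large constant $c_4$, we use a dynamic fusion tree, which takes $\polylog U$ bits.

Otherwise put $s=s(2n_0)$, and let $B$ be the least $N_I$ that is at least $\max(2^{10s},w^{c_3})$. Then $\log B=O(s+\log w)$. For small enough $\eps$ and large enough $c_4$, all the $\poly(B)$ terms of Proposition~\ref{prop:block} are at most $\sqrt n$.

Let $S'$ be $S$ if $n_0\le U/2$, and the complement of $S$ otherwise. Throughout the epoch, $|S'|\le3U/4$ and $|S'|=O(n)$. In the complemented case, select on $S$ is select among the non-keys of $S'$.

\paragraph{Blocks.}
Pad the universe to a multiple of $2^h$. Cut it at multiples of $2^h$ into blocks that hold between $B$ and $8B$ keys of $S'$. If there is only one block, it may hold fewer.

A block that reaches $8B$ keys is split near its median. A block that drops to $B$ keys is merged with a neighbor, and the result is split if it has more than $6B$ keys. In each case we list the keys in scratch space and insert them into new blocks. Aligning a cut shifts at most $2^h=B/\lambda$ keys, so this work amortizes to $O(1)$ block operations per update.

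A fusion tree stores the boundaries of the blocks, and two partial-sums structures store their numbers of keys and of non-keys. Each operation then reduces, in $O(\log n/\log w)$ time, to one operation on a block. This gives the stated time bounds.

\paragraph{Space.}
Combine the blocks' VMs by Lemma~\ref{lem:chunk} with $z=\sqrt B$. The wasted chunks, the side table for the chunks, and the three index structures take $O(n/\sqrt B)$ words. We reserve room for this side table and the indexes, along with the tables and scratch space, at the front of memory for the whole epoch.

Apply Proposition~\ref{prop:block} to every block with $p=|S'|/U$. Summed over the blocks, the terms $\cost_p$ charge $\log(U/n)$ to each element of $S$ and $\log(U/(U-n))$ to each other point of $[U]$. This totals at most $\log\binom Un+\log(U+1)$, and the padding adds $O(2^h)$. The redundancy is therefore
\[
O\bigl(n/B^{0.1}+nw/\sqrt B+w\sqrt n\bigr)=O(n/2^s).
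\]

\paragraph{Rebuilding.}
Between epochs we build the new tables. We then sweep from left to right, emptying old blocks into a buffer and forming new blocks from it. If we switch between $S$ and its complement, we complement the keys as they pass through the buffer. This happens only when $U/4\le n\le3U/4$. The rebuild takes $O(n)$ block operations, which amortize over the epoch.

During the sweep, the old and new structures are two VMs, combined by Lemma~\ref{lem:chunk} with $z=\lceil\sqrt n\rceil$. At the end, we permute the chunks of the new structure into order and drop this indirection. The surviving old blocks and the new blocks cover disjoint intervals, so the space bound above holds at every moment of the sweep. \qed

\section{Open Questions and Directions for Future Work}

\begin{enumerate}
\item \textbf{The last $\log\log n$ factor.} For $U=n^{1+\Theta(1)}$, can redundancy $n/2^{\Theta(\log n/\log\log n)}$ be achieved in optimal time? We have neither proved nor refuted this. In our network each of the $\Theta(\log\log B)$ page sizes pays for the full height of the tree. A matching upper bound seems to need a way for all page sizes to share that cost.
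\item \textbf{Smaller redundancy.} Our tables have size $\poly(B)$, which stops the tradeoff at $R=n^{1-\eps}$. Can $R=\polylog n$ be achieved in time close to $\log n$?
\item \textbf{Worst-case bounds.} We use randomness to round the loads, to arrange the bins, and to choose the filler. Can a deterministic structure with worst-case time bounds, like those of \cite{Dom26a,Dom26b}, reach a similar redundancy?
\end{enumerate}

\end{document}
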